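# A short proof of integration by parts on the path space of a manifold with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang proved an integration by parts formula for the damped gradient of reflecting Brownian motion on a compact manifold with boundary, and deduced a logarithmic Sobolev inequality. We give a direct proof. The difference between the two sides of the formula is a linear functional on a Sobolev space. On products of Neumann eigenfunctions it satisfies a scalar recursion that removes the last time point. The proof uses neither the gradient formula for the Neumann semigroup nor its extension to several times.

## 1. The theorem

Let $M$ be a smooth compact connected $d$-dimensional Riemannian manifold with boundary. Let $N$ be the inward unit normal and $\mathrm{II}(v,w)=-\langle\nabla_vN,w\rangle$ the second fundamental form. Fix $T>0$ and an orthonormal frame $u_0$ at a point $o\in M$, which may lie on $\partial M$.

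Let $B$ be a Brownian motion in $\mathbb R^d$ with completed natural filtration $(\mathcal F_t)$. Reflecting Brownian motion $X$, its horizontal lift $u$ and its boundary local time $l$ satisfy
$$dX_t=u_t\circ dB_t+N(X_t)\,dl_t,\qquad X_0=o. \tag{1}$$

Let $\mathbb H$ be the Cameron–Martin space of paths $h:[0,T]\to\mathbb R^d$ with $h_0=0$ and $\|h\|^2=\int_0^T|\dot h_t|^2dt<\infty$. For an adapted $\mathbb H$-valued $h$, let $X^{\varepsilon,h}$ solve (1) with $B+\varepsilon h$ in place of $B$.

Define a vector $\nu_t$ and symmetric matrices $R_t,S_t$ by
$$\nu_t=u_t^{-1}N(X_t),\qquad \langle R_ta,b\rangle=\mathrm{Ric}(u_ta,u_tb),\qquad \langle S_ta,b\rangle=\mathrm{II}\big((u_ta)^\top,(u_tb)^\top\big).$$
Here $\top$ is projection onto $T\partial M$, and we set $\nu_t=0$, $S_t=0$ when $X_t\notin\partial M$. For $\delta>0$ put
$$dA^\delta_t=\tfrac12R_t\,dt+(S_t+\delta^{-1}\nu_t\nu_t^*)\,dl_t,$$
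and solve the pathwise linear equation
$$d_tQ^\delta_{s,t}=-Q^\delta_{s,t}\,dA^\delta_t\quad(t\ge s),\qquad Q^\delta_{s,s}=\mathrm{Id}.$$
Hsu's multiplicative functional $Q_{s,t}$ is defined as the $L^2(\mathbb P)$ limit of $Q^\delta_{s,t}$ as $\delta\downarrow0$. This limit exists for each $s\le t$ [10, Theorem 3.4].

A *cylindrical function* is $F=F(X)=f(X_{t_1},\dots,X_{t_n})$ with $0<t_1<\dots<t_n\le T$ and $f\in C^\infty(M^n)$. No boundary condition is imposed on $f$. Its *damped gradient* $DF\in\mathbb H$ is given by
$$\frac{d}{ds}(DF)_s=\sum_{i=1}^n 1_{\{s<t_i\}}\,Q_{s,t_i}\,u_{t_i}^{-1}\nabla_if(X_{t_1},\dots,X_{t_n}).$$
Write $D_hF=\langle DF,h\rangle_{\mathbb H}$. Define $D^\delta F$ and $D^\delta_hF$ in the same way with $Q^\delta$ in place of $Q$.

**Theorem** (Wang [15, Theorem 2.1]). *For every cylindrical $F$ and every adapted $h$ with $\|h\|$ bounded,*
$$\mathbb E[D_hF]=\lim_{\varepsilon\downarrow0}\mathbb E\,\frac{F(X^{\varepsilon,h})-F(X)}{\varepsilon}=\mathbb E\Big[F\int_0^T\langle\dot h_t,dB_t\rangle\Big]. \tag{2}$$
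*The two outer terms are equal for every adapted $h\in L^2(\Omega;\mathbb H)$.*

**Corollary** (Wang [15, Section 4]). *Let $\mu$ be the law of $X$. The form $\mathcal E(F,G)=\mathbb E\langle DF,DG\rangle_{\mathbb H}$ on cylindrical functions is closable in $L^2(\mu)$. Every $F$ in the domain of its closure with $\mu(F^2)=1$ satisfies*
$$\mu(F^2\log F^2)\le2\,\mathcal E(F,F).$$

## 2. Earlier proofs and what is new

Without boundary, integration by parts on path space is due to Driver [6], and the damped gradient to Fang and Malliavin [8]. With boundary, Wang's proof follows the method of Hsu [9] and has four stages:

1. Hsu's formula $u_0^{-1}\nabla P_tf(o)=\mathbb E[Q_{0,t}u_t^{-1}\nabla f(X_t)]$ for the Neumann semigroup $P_t$, quoted from [10, Theorem 4.2].
2. An induction extending this formula to several times, using the Markov property and the multiplicativity of $Q$.
3. Integration by parts for one time, obtained from stage 1 and the martingale $P_{t-s}f(X_s)$.
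4. A second induction, which combines stages 2 and 3.

Later work gave other treatments of $Q$ and of stage 1. Wang [16] uses an energy estimate for $Q^\delta$ and weak compactness; see also [3, §2.1], [5, §2] and the recent [4, §2]. Arnaudon and Li [2] approximate the reflecting process itself. The only other proof of (2) with boundary that I have examined, Cheng's for time-dependent metrics [3], follows [16] and keeps all four stages.

**The new proof replaces the four stages by one scalar recursion, identity (9).** Both sides of the formula are continuous in the Sobolev $W^{1,2}$ norm of $f$, so it suffices to test products of Neumann eigenfunctions. For such a product, moving the last time back to the preceding one multiplies the difference of the two sides by a constant, up to a penalization error. This has three consequences.

- We never differentiate an expectation with respect to its starting point, so both gradient formulas drop out.
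- We need no estimates on derivatives of solutions of the heat equation. Stage 1 requires such regularity and a limiting argument, since $\nabla P_tf$ is discontinuous at $\{t=0\}\times\partial M$ when $Nf\ne0$.
- All stochastic calculus is done with continuous processes. We prove the formula for $\lim_{\delta\downarrow0}\mathbb E[D_h^\delta F]$ without assuming that $Q^\delta$ converges. Hsu's convergence theorem enters only as the definition of $D$.

Several ingredients are known. The penalization is due to Airault [1] and Hsu [10], and Step 1 adapts Wang's energy estimate. Step 2 is the martingale computation behind Bismut formulas (Thalmaier [14]; with boundary, see [4]), applied here to an eigenfunction. Induction on the number of times is used in [7, 9]. The reduction to eigenfunctions and the resulting recursion are, to my knowledge, new. They use compactness, as the theorem assumes, and I make no claim about its later noncompact extensions.

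Step 4 also repairs a point in the original Girsanov argument for random $h$.

Besides basic stochastic calculus and the Bochner identity, we use two classical facts.

**(A)** $L^2(M)$ has an orthonormal basis of Neumann eigenfunctions, that is, functions $\phi\in C^\infty(M)$ with $\frac12\Delta\phi=-\lambda\phi$, $\lambda\ge0$, and $N\phi=0$ on $\partial M$ [13, Chapter 5, §7].

**(B)** Equation (1), lifted to the frame bundle, has a pathwise unique strong solution. The process $X$ is Markov, and its transition density at each positive time is bounded on $M\times M$ [11, 12, 16].

## 3. Proof of the theorem

Fix an adapted $h$ with $\|h\|\le K$ for a constant $K$. Put
$$I_t=\int_0^t\langle\dot h_s,dB_s\rangle,\qquad \Lambda_\delta(F)=\mathbb E\big[D_h^\delta F-FI_T\big].$$
Steps 1–3 show that $\Lambda_\delta(F)\to0$. Step 4 treats the middle term of (2). Constants $C$ never depend on $\delta$.

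### Step 1. An energy estimate

Choose $\rho\in C^\infty(M)$ with $N\rho=1$ on $\partial M$. By Itô's formula,
$$l_T=\rho(X_T)-\rho(o)-\tfrac12\int_0^T\Delta\rho(X_t)\,dt-\int_0^T\langle u_t^{-1}\nabla\rho(X_t),dB_t\rangle.$$
The stochastic integral has a bounded integrand and the other terms are bounded. Hence $l_T$ has all exponential moments.

Let $\kappa$ be a constant bounding the operator norms of $R_t$ and $S_t$. For $a\in\mathbb R^d$, the vector $v_t=(Q^\delta_{s,t})^*a$ solves $dv=-dA^\delta v$, so $d|v|^2\le2\kappa|v|^2(dt+dl)$. Therefore
$$\|Q^\delta_{s,t}\|\le\Xi:=e^{\kappa(T+l_T)},\qquad \Xi\in\bigcap_{p<\infty}L^p(\mathbb P). \tag{3}$$

Set $V_t=\int_0^t(Q^\delta_{s,t})^*\dot h_s\,ds$. This process is adapted, continuous and of finite variation, and $|V_t|\le K\sqrt T\,\Xi$. By variation of constants and the definition of $D^\delta$,
$$dV_t=\dot h_t\,dt-dA^\delta_t\,V_t,\qquad D^\delta_hF=\sum_{i=1}^n\langle u_{t_i}^{-1}\nabla_if,V_{t_i}\rangle. \tag{4}$$
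Integrating $\frac12d|V|^2=\langle V,dV\rangle$ from $V_0=0$ and discarding $\frac12|V_T|^2$ gives
$$\frac1\delta\int_0^T\langle\nu_t,V_t\rangle^2dl_t\le\int_0^T|V_t||\dot h_t|\,dt+\kappa\int_0^T|V_t|^2(dt+dl_t).$$
The right side has expectation at most $C$. By Cauchy–Schwarz,
$$\mathbb E\int_0^T|\langle\nu_t,V_t\rangle|\,dl_t\le C\sqrt\delta. \tag{5}$$

### Step 2. The recursion

Let $\phi$ be an eigenfunction as in (A). Write $\phi_t=\phi(X_t)$ and $g_t=u_t^{-1}\nabla\phi(X_t)$. Let $H_t$ be the matrix of $\mathrm{Hess}\,\phi$ in the frame $u_t$. Itô's formula and the Bochner identity $\mathrm{tr}\nabla^2(\nabla\phi)=\nabla\Delta\phi+\mathrm{Ric}(\nabla\phi)$ give
$$d\phi_t=\langle g_t,dB_t\rangle-\lambda\phi_t\,dt,\qquad dg_t=H_t\,dB_t+(\tfrac12R_t-\lambda)g_t\,dt+H_t\nu_t\,dl_t. \tag{6}$$

Differentiating $\langle\nabla\phi,N\rangle=0$ along $v\in T\partial M$ gives $\mathrm{Hess}\,\phi(N,v)=\mathrm{II}(\nabla\phi,v)$. Thus
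$$H_t\nu_t=S_tg_t+c_t\nu_t,$$
where $c_t=\langle H_t\nu_t,\nu_t\rangle$ is bounded. Since $\langle\nu_t,g_t\rangle=0$, the penalty term in $A^\delta$ annihilates $g_t$. So the second equation in (6) reads
$$dg_t=H_t\,dB_t-\lambda g_t\,dt+dA^\delta_t\,g_t+c_t\nu_t\,dl_t. \tag{7}$$

Now apply the product rule to
$$Z_t=\langle g_t,V_t\rangle-\phi_tI_t.$$
The terms containing $dA^\delta$ in (4) and (7) cancel because $A^\delta$ is symmetric. The term $\langle g_t,\dot h_t\rangle dt$ from (4) cancels the covariation of $\phi_t$ and $I_t$. What remains is
$$dZ_t=-\lambda Z_t\,dt+\langle H_tV_t-I_tg_t-\phi_t\dot h_t,\,dB_t\rangle+c_t\langle\nu_t,V_t\rangle\,dl_t. \tag{8}$$
The $dB$-integrands in (6) and (8) lie in $L^2(dt\otimes\mathbb P)$. Hence both
$$e^{\lambda t}\phi_t\qquad\text{and}\qquad e^{\lambda t}Z_t-\int_0^te^{\lambda s}c_s\langle\nu_s,V_s\rangle\,dl_s$$
are martingales.

Let $0\le r\le t\le T$, and let $G$ be a constant or a cylindrical function whose times are all at most $r$. By (4), the Leibniz rule and $\mathbb E[I_T\mid\mathcal F_t]=I_t$,
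$$\Lambda_\delta(G\phi_t)=\mathbb E\big[\phi_t\,D^\delta_hG+GZ_t\big].$$
Both $G$ and $D_h^\delta G$ are $\mathcal F_r$-measurable. Conditioning on $\mathcal F_r$ therefore yields
$$\boxed{\ \Lambda_\delta(G\phi_t)=e^{-\lambda(t-r)}\Lambda_\delta(G\phi_r)+\mathbb E\Big[G\int_r^te^{-\lambda(t-s)}c_s\langle\nu_s,V_s\rangle\,dl_s\Big].\ } \tag{9}$$
By (5), the last term is $O(\sqrt\delta)$.

### Step 3. Density and induction

Fix $0<t_1<\dots<t_n\le T$. By (B), the vector $(X_{t_1},\dots,X_{t_n})$ has a bounded density on $M^n$. Formula (4), the bound on $V$ and Cauchy–Schwarz give
$$|\Lambda_\delta(F)|\le C\,\|f\|_{W^{1,2}(M^n)}, \tag{10}$$
with $C$ independent of $f$ and $\delta$.

The products $\psi=\phi^1\otimes\dots\otimes\phi^n$ of the eigenfunctions in (A) form an orthonormal basis of $L^2(M^n)$. If $\lambda_i$ is the eigenvalue of $\phi^i$, Green's formula in each variable gives
$$\langle f,\psi\rangle_{W^{1,2}}=(1+2\lambda_1+\dots+2\lambda_n)\langle f,\psi\rangle_{L^2}.$$
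This holds for every smooth $f$, because the boundary terms contain $N\phi^i=0$. It extends to the $W^{1,2}$-closure of $C^\infty(M^n)$. An element of that closure which is $W^{1,2}$-orthogonal to every $\psi$ is therefore zero. So every smooth $f$ is a $W^{1,2}$-limit of linear combinations of the products $\psi$.

We now prove $\Lambda_\delta(F)\to0$ by induction on $n$. For $n=0$ the function $F$ is constant and $\Lambda_\delta(F)=0$. For $n\ge1$, by (10) it suffices to take $f=\psi$. Then $F=G\,\phi^n(X_{t_n})$, where $G$ involves only the earlier times. Apply (9) with $t=t_n$ and $r=t_{n-1}$, where $t_0=0$. The function $G\,\phi^n(X_{t_{n-1}})$ involves only $n-1$ times, so both terms on the right of (9) tend to zero. This completes the induction.

By the definition of $Q$, the bound (3) and dominated convergence, $D^\delta F\to DF$ in $L^2(\Omega;\mathbb H)$. Hence
$$\mathbb E[D_hF]=\mathbb E[FI_T]. \tag{11}$$
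Both sides are continuous in $h\in L^2(\Omega;\mathbb H)$. Stopping $h$ when $\int_0^t|\dot h_s|^2ds$ reaches $k$, and letting $k\to\infty$, extends (11) to all adapted square-integrable $h$.

### Step 4. The derivative along the flow

Again let $\|h\|\le K$. Put
$$w_\varepsilon=\exp\big(-\varepsilon I_T-\tfrac12\varepsilon^2\|h\|^2\big),\qquad 0<\varepsilon\le1.$$
By Girsanov's theorem, $B+\varepsilon h$ is a Brownian motion under $w_\varepsilon\mathbb P$. By (B), there is a bounded Borel function $\Phi$ on Wiener space with $F(X)=\Phi(B)$ and $F(X^{\varepsilon,h})=\Phi(B+\varepsilon h)$. Thus $\mathbb E[w_\varepsilon F(X^{\varepsilon,h})]=\mathbb EF(X)$, and
$$\mathbb E\,\frac{F(X^{\varepsilon,h})-F(X)}\varepsilon=\mathbb E\Big[\Phi(B+\varepsilon h)\,\frac{1-w_\varepsilon}\varepsilon\Big]. \tag{12}$$

The quotient $(1-w_\varepsilon)/\varepsilon$ tends to $I_T$ in $L^1$, since it is dominated by the integrable variable $(|I_T|+K^2)e^{|I_T|+K^2}$.

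Also $\Phi(B+\varepsilon h)\to\Phi(B)$ in $L^1$. This is clear when $\Phi$ is replaced by a bounded continuous $\Psi$. Such $\Psi$ are dense in $L^2$ of Wiener measure, and Cauchy–Schwarz gives, uniformly in $\varepsilon$,
$$\mathbb E\big|(\Phi-\Psi)(B+\varepsilon h)\big|\le(\mathbb Ew_\varepsilon^{-1})^{1/2}\,\|(\Phi-\Psi)(B)\|_2\le e^{K^2/2}\,\|(\Phi-\Psi)(B)\|_2.$$

Since $\Phi$ is bounded, (12) tends to $\mathbb E[FI_T]$. Together with (11), this proves the theorem. ∎

**Remark.** The proof of [15, Lemma 3.1] identifies the law of $X^{\varepsilon,h}$ under $\mathbb P$ with that of $X$ under $\exp(\varepsilon I_T-\frac12\varepsilon^2\|h\|^2)\,\mathbb P$. This is correct for deterministic $h$, but can fail for random $h$. Take $d=1$ and $T=2$, with $\dot h=1$ on $[0,1]$ and $\dot h=1_{\{B_1>0\}}$ on $(1,2]$. After time $1$, the driving path $\omega$ has drift $\varepsilon1_{\{\omega_1>\varepsilon\}}$ in the first case and $\varepsilon1_{\{\omega_1>0\}}$ in the second. The reflected path determines $\omega$, so the laws differ. Step 4 avoids this identification.

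## 4. Proof of the corollary

These deductions from (11) are standard and are included for completeness. The second is a form of the argument of Capitaine, Hsu and Ledoux [17].

**Closability.** Suppose that cylindrical functions $F_k$ tend to $0$ in $L^2(\mu)$ and that $DF_k\to\xi$ in $L^2(\Omega;\mathbb H)$. For deterministic $h\in\mathbb H$ and cylindrical $G$, apply (11) to $F_kG$ to get
$$\mathbb E[G\langle\xi,h\rangle_{\mathbb H}]=\lim_{k\to\infty}\mathbb E\big[F_k\,(GI_T-D_hG)\big]=0.$$
The processes $u$ and $l$ are measurable functionals of $X$, hence so are $Q$ and $\xi$. Cylindrical functions are dense in $L^2(\mu)$ and $\mathbb H$ is separable, so $\xi=0$.

**The inequality.** Let $F$ be cylindrical, let $\eta>0$, and put $G=F^2+\eta$. By martingale representation,
$$m_t:=\mathbb E[G\mid\mathcal F_t]=\mathbb EG+\int_0^t\langle\beta_s,dB_s\rangle,\qquad \eta\le m_t\le\|G\|_\infty.$$
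Put $\dot h_t=\beta_t/m_t$ and $J=\mathbb E\int_0^T|\beta_t|^2m_t^{-1}dt<\infty$. Itô's formula for $m_t\log m_t$, the Itô isometry and conditioning on $\mathcal F_t$ give, respectively,
$$\mathbb E[G\log G]-\mathbb EG\,\log\mathbb EG=\tfrac12J,\qquad \mathbb E[GI_T]=J,\qquad \mathbb E\big[G\|h\|^2\big]=J.$$
By (11), Cauchy–Schwarz and $F^2\le G$,
$$J=\mathbb E[D_hG]=2\,\mathbb E\big[F\langle DF,h\rangle_{\mathbb H}\big]\le2\,\mathcal E(F,F)^{1/2}J^{1/2}.$$
So $\frac12J\le2\,\mathcal E(F,F)$. Letting $\eta\downarrow0$ gives
$$\mu(F^2\log F^2)-\mu(F^2)\log\mu(F^2)\le2\,\mathcal E(F,F).$$
For $F$ in the domain of the closure, approximate by cylindrical functions in the form norm and almost everywhere. Fatou's lemma applies because $x\log x\ge-1/e$, and gives the same inequality. ∎
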